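\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\overline{v}}

\begin{document}

\title{Fair Partitions of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, Biswas and Barman began the study of how to share all the elements of a matroid among agents with additive valuations so that each share is independent. It is not known whether this can be done without envy up to one good whenever it can be done at all. We do not settle that question, but we settle two standard relaxations of it for every matroid and every number of agents. There is always an allocation that is epistemically envy-free up to one good, and an allocation that is proportional up to one good can be found in polynomial time. Both results also hold for chores. For mixtures of goods and chores, they hold up to one good and one chore, which is best possible.
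\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Matroid terms that are not defined here can be found in Oxley~\cite{Oxley}. Let $M$ be a matroid on $E$ and let $n$ be a positive integer. An {\em allocation} is a sequence $(A_1,A_2,\dots,A_n)$ of disjoint, possibly empty, independent sets whose union is $E$. We call $A_i$ the {\em share} of {\em agent} $i$. This agent has a {\em valuation} $v_i$, which is a real-valued function on $E$. Elements of positive value are {\em goods} for the agent, and elements of negative value are {\em chores}.

For a valuation $v$ and a subset $X$ of $E$, write $v(X)=\sum_{x\in X}v(x)$. Let $v^+(X)$ and $v^-(X)$ be the largest and the smallest members of $\{0\}\cup\{v(x):x\in X\}$, and put
$$\lo(X)=v(X)-v^+(X)\qquad\text{and}\qquad \hi(X)=v(X)-v^-(X).$$
These are the values of $X$ without its best good and without its worst chore, so $\lo(X)\le v(X)\le\hi(X)$. Agent $i$ is {\em content} with an allocation if
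$$\lo_i(A_j)\le\hi_i(A_i)\quad\text{for all } j.$$
When the valuations are all non-negative or all non-positive, an allocation with which every agent is content is {\em envy-free up to one item}, or {\em EF1}~\cite{Budish,LMMS}. For general valuations, this is the condition EF[1,1] of Shoshan, Hazon, and Segal-Halevi~\cite{SHS}.

A central problem, which goes back to Biswas and Barman~\cite{BB18,BB19}, asks whether every matroid that has an allocation has an EF1 allocation for all non-negative valuations. They gave a positive answer for partition matroids, and for laminar matroids when the agents share one valuation. Dror, Feldman, and Segal-Halevi~\cite{DFS} treated two agents and base-orderable matroids. Cookson and Shah~\cite{CS} recently dealt with transversal matroids, and with laminar matroids when $n=3$. They leave open the case of four agents and a laminar matroid.

Progress for arbitrary matroids began with the following theorem of Akrami, Liu, Raj, and V\'egh~\cite{ALRV}.

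\begin{theorem}
\label{equit}
If $E$ is a disjoint union of $n$ bases of $M$ and $S\subseteq E$, then $E$ has a partition into $n$ bases each of which contains $\lfloor |S|/n\rfloor$ or $\lceil |S|/n\rceil$ elements of $S$.
\end{theorem}

We understand that B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT} have extended this theorem from a set $S$ to a non-negative weight function, obtaining EF1 allocations when the agents share one non-negative valuation. We claim no priority for that case or for the two-agent case that follows from it. We have not been able to consult their preprint, and our proofs do not depend on it.

Our concern is with arbitrary matroids and any number of different valuations. There are two standard ways to relax envy-freeness. The first is the epistemic approach of Aziz et al.~\cite{ABCGL} and Caragiannis et al.~\cite{CGRSV}. An allocation is {\em epistemically fair} if, for each $i$, there is an allocation that gives agent $i$ the same share and with which agent $i$ is content. Note that this second allocation must also consist of independent sets and use every element. For goods alone, or chores alone, this property is known as {\em epistemic EF1}. The second relaxation compares each share with the average. For non-negative valuations, an allocation is {\em proportional up to one good}~\cite{CFS} if $v_i(A_i)+v_i^+(E-A_i)\ge v_i(E)/n$ for all $i$.

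Section~\ref{prelim} contains the known tools that we need. In Section~\ref{main}, we balance a partition into bases against a weight function of arbitrary sign. We then combine this with Kuhn's lone-divider method~\cite{Kuhn} to prove the main results, Theorems~\ref{epistemic} and~\ref{proportional}. The first says that every matroid with an allocation has an epistemically fair one, whatever the valuations. The second finds, in polynomial time, an allocation that is as close to proportional as can be guaranteed. Section~\ref{cons} gives some consequences and two limiting examples. In statements about algorithms, the matroid is given by an independence oracle and the valuations are rational.

\section{Preliminaries}
\label{prelim}

We begin with the matroid partition theorem of Edmonds and Fulkerson~\cite{EF}.

\begin{theorem}
\label{union}
Let $M_1,M_2,\dots,M_k$ be matroids on a set $S$. Then $S$ is a disjoint union of sets $I_1,I_2,\dots,I_k$ with each $I_j$ independent in $M_j$ if and only if $\sum_j r_{M_j}(X)\ge |X|$ for all $X\subseteq S$. In polynomial time, one can find such sets or determine that there are none.
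\end{theorem}

The next lemma is the exchange result from which Theorem~\ref{equit} is derived in~\cite{ALRV}. For completeness, we give a proof, phrased in terms of the rank function.

\begin{lemma}
\label{exchange}
Let $B_1$ and $B_2$ be disjoint bases of a matroid $M$, and let $S$ be a subset of $B_1\cup B_2$ with $|B_1\cap S|<|B_2\cap S|$. Then there are an element $t$ of $B_1-S$ and a partition of $B_1\cup B_2$ into bases $B_1'$ and $B_2'$ such that
$$B_1'-S=(B_1-S)-t\qquad\text{and}\qquad B_2'-S=(B_2-S)\cup t.$$
These can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $P_i=B_i-S$ for each $i$ in $\{1,2\}$. For $X\subseteq S$, define
$$g(X)=r(X\cup P_1)+r(X\cup P_2)-|X|-|P_1|-|P_2|.$$
As $(B_i\cap X)\cup P_i$ is independent, $g(X)\ge0$. Call $X$ {\em tight} if $g(X)=0$, that is, if $(B_i\cap X)\cup P_i$ spans $X\cup P_i$ for each $i$. Both $\emptyset$ and $S$ are tight. Since $g$ is submodular, unions and intersections of tight sets are tight.

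Suppose that some $t$ in $P_1$ satisfies
\begin{equation}
\label{good}
r(X\cup(P_1-t))+r(X\cup P_2\cup t)\ge |X|+|P_1|+|P_2|\quad\text{for all } X\subseteq S.
\end{equation}
Taking $X=\emptyset$ shows that $P_2\cup t$ is independent. By Theorem~\ref{union}, $S$ is a disjoint union of a set $I_1$ that is independent in $M/(P_1-t)$ and a set $I_2$ that is independent in $M/(P_2\cup t)$. Then $I_1\cup(P_1-t)$ and $I_2\cup P_2\cup t$ are independent and have $2r(M)$ elements in total, so they are the required bases. We can find them by trying each $t$ in turn.

Assume, then, that (\ref{good}) fails for all $t$ in $P_1$. Comparing (\ref{good}) with the inequality $g(X)\ge 0$, we get, for each such $t$, a tight set $X_t$ with
$$t\notin\cl(X_t\cup(P_1-t))\qquad\text{and}\qquad t\in\cl(X_t\cup P_2).$$
Say that two elements of $S$ are equivalent if they lie in exactly the same tight sets. Some equivalence class $K$ has $|B_1\cap K|<|B_2\cap K|$. Let $Y$ be the smallest tight set containing $K$, and let $Z$ be the largest tight set avoiding $K$. Every tight set contains $Y$ or is contained in $Z$. If $y\in Y-K$, then some tight set separates $y$ from $K$, and this set must contain $y$ and avoid $K$. Thus $Y-K\subseteq Z$. We now show that

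\begin{sublemma}
\label{span}
$B_2\cap K\subseteq\cl\big((B_1\cap K)\cup(B_2\cap Z)\cup P_2\big)$.
\end{sublemma}

Let $P'=\{t\in P_1: X_t\subseteq Z\}$, so $P'\subseteq\cl(Z\cup P_2)$. If $t\in P_1-P'$, then $X_t\supseteq Y$, so $t$ is a coloop of $M|(Y\cup P_1)$. This restriction has $(B_1\cap Y)\cup P_1$ as a basis, and its circuits contain no coloops. Hence
$$B_2\cap K\subseteq\cl((B_1\cap Y)\cup P')\subseteq\cl((B_1\cap K)\cup Z\cup P_2).$$
As $Z$ is tight, \ref{span} follows.

The set $(B_2\cap K)\cup(B_2\cap Z)\cup P_2$ is independent. Thus \ref{span} gives $|B_2\cap K|\le|B_1\cap K|$, which contradicts the choice of $K$.
\end{proof}

The following consequence of Hall's Theorem underlies the lone-divider method~\cite{Kuhn}; see also~\cite{AS}.

\begin{lemma}
\label{hall}
Let $G$ be a bipartite graph with vertex classes $V$ and $W$, where $|V|=|W|\ge1$, and suppose that some vertex of $V$ is adjacent to all of $W$. Then, in polynomial time, one can find a non-empty subset $W'$ of $W$ and a perfect matching between $W'$ and its neighborhood $N(W')$.
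\end{lemma}

\begin{proof}
Start with $W'=W$, so that $|N(W')|\le|W'|$. If $G$ has a matching covering $W'$, then this matching also covers $N(W')$, and we stop. Otherwise, a maximum-matching algorithm gives a subset $W''$ of $W'$ with $|N(W'')|<|W''|$. Every vertex of $W$ has a neighbor, so $|W''|\ge2$. Replace $W'$ by $W''$ with one vertex removed. The new set is smaller, is non-empty, and still satisfies $|N(W')|\le|W'|$. Hence the process stops within $|W|$ steps.
\end{proof}

\section{Fair allocations}
\label{main}

We first treat a single weight function $w$. For a non-empty set $B$, let
$$L(B)=w(B)-\max_{e\in B}w(e)\qquad\text{and}\qquad U(B)=w(B)-\min_{e\in B}w(e).$$
A partition $(B_1,B_2,\dots,B_k)$ into bases is {\em $w$-balanced} if $L(B_i)\le U(B_j)$ for all $i$ and $j$. Equivalently, there is a number $c$ such that
\begin{equation}
\label{level}
\min_{e\in B_i}w(e)\le w(B_i)-c\le\max_{e\in B_i}w(e)\quad\text{for all } i.
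\end{equation}
The next theorem is a two-sided form of the result that we attributed to~\cite{BLRT}. That work also starts from Lemma~\ref{exchange}, so the arguments may overlap.

\begin{theorem}
\label{balance}
Let $M$ be a matroid of positive rank $r$ whose ground set $E$ is a disjoint union of $k$ bases, and let $w$ be a real-valued function on $E$. Then $E$ has a $w$-balanced partition into $k$ bases, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $a_1>a_2>\dots>a_q$ be the values taken by $w$. For a real number $\theta$, let $w_\theta(e)=\max\{w(e),\theta\}$, and write $L_\theta$ and $U_\theta$ for the functions $L$ and $U$ defined from $w_\theta$. As $w_{a_1}$ is constant, every partition into $k$ bases is $w_{a_1}$-balanced, and Theorem~\ref{union} finds one. Moreover, $w_{a_q}=w$. It therefore suffices to convert a $w_{a_h}$-balanced partition into a $w_{a_{h+1}}$-balanced one, for each $h<q$.

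Fix $h$, let $S=\{e\in E: w(e)\le a_{h+1}\}$, and confine $\theta$ to the interval $[a_{h+1},a_h]$. Then $w_\theta(e)=\theta$ for $e$ in $S$, while $w_\theta(e)=w(e)\ge\theta$ for $e$ in $E-S$. Let $B$ be a basis with $|B\cap S|=s$. The maximum of $w_\theta$ on $B$ is $\theta$ if $s=r$ and is independent of $\theta$ otherwise. The minimum is $\theta$ if $s\ge1$ and is independent of $\theta$ otherwise. Hence

\begin{sublemma}
\label{slopes}
$L_\theta(B)$ and $U_\theta(B)$ are affine functions of $\theta$ with slopes $\min\{s,r-1\}$ and $\max\{s-1,0\}$, respectively.
\end{sublemma}

Let $(B_1,B_2,\dots,B_k)$ be $w_\theta$-balanced for some $\theta$ in $[a_{h+1},a_h]$, and let $s_i=|B_i\cap S|$ for all $i$. By \ref{slopes}, there is a least such $\theta$, which we now fix. If $\theta=a_{h+1}$, then we are done, so assume that $\theta>a_{h+1}$. We shall prove the following.

\begin{sublemma}
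\label{step}
There is a $w_\theta$-balanced partition into $k$ bases for which $\sum_i s_i^2$ is smaller.
\end{sublemma}

By the choice of $\theta$, there are indices $i$ and $j$ such that $L_\theta(B_i)=U_\theta(B_j)$ and the slope of the second function exceeds that of the first. By \ref{slopes}, $s_j-1>\min\{s_i,r-1\}$. Since $s_j\le r$, it follows that $s_j\ge s_i+2$. Let $c$ be the common value of $L_\theta(B_i)$ and $U_\theta(B_j)$. For every $l$,
$$L_\theta(B_l)\le U_\theta(B_j)=c=L_\theta(B_i)\le U_\theta(B_l),$$
so (\ref{level}) holds for $w_\theta$ and $c$. Let $\mu$ be the maximum of $w_\theta$ on $B_i$. As $B_j$ meets $S$, we have
$$w_\theta(B_i)-c=\mu\qquad\text{and}\qquad w_\theta(B_j)-c=\theta.$$

Apply Lemma~\ref{exchange} to $B_i$, $B_j$, and $S\cap(B_i\cup B_j)$. This gives bases $B_i'$ and $B_j'$ in which one element $t$ of $B_i-S$ has moved to $B_j'$, while no other element outside $S$ has moved. Thus $|B_i'\cap S|=s_i+1$ and $|B_j'\cap S|=s_j-1$, so replacing $B_i$ and $B_j$ by $B_i'$ and $B_j'$ reduces the sum of squares. Because $w_\theta$ is constant on $S$,
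$$w_\theta(B_i')-c=\mu-w(t)+\theta\qquad\text{and}\qquad w_\theta(B_j')-c=w(t).$$
As $t\in B_j'$, the inequalities in (\ref{level}) hold for $B_j'$. Now $B_i'$ meets $S$, so the minimum of $w_\theta$ on $B_i'$ is $\theta$. Since $\theta\le w(t)\le\mu$, we have
$$\theta\le\mu-w(t)+\theta\le\mu.$$
If $w(t)=\mu$, then the middle term is $\theta$. If $w(t)<\mu$, then $\mu$ is the weight of an element of $(B_i-S)-t$, and this element is in $B_i'$. In both cases, the inequalities in (\ref{level}) hold for $B_i'$. This proves \ref{step}.

Since $\sum_i s_i^2$ is a non-negative integer not exceeding $kr^2$, we reach $\theta=a_{h+1}$ after at most $kr^2$ applications of \ref{step}. Each value of $\theta$ that arises is a value of $w$ or the root of an equation $L_\theta(B_i)=U_\theta(B_j)$. Such a root is a signed sum of values of $w$ divided by a positive integer less than $r$. As $q\le|E|$, the whole procedure takes polynomial time.
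\end{proof}

For a valuation $v$, call a sequence $(C_1,C_2,\dots,C_k)$ of sets {\em $v$-even} if $\lo(C_i)\le\hi(C_j)$ for all $i$ and $j$.

\begin{corollary}
\label{even}
Let $R$ be a disjoint union of $k$ independent sets of a matroid $M$, and let $v$ be a valuation. Then $R$ is the union of a $v$-even sequence of $k$ disjoint independent sets, and one can be found in polynomial time.
\end{corollary}

\begin{proof}
We may assume that $R$ is non-empty, so its rank $r$ is positive. Extend $M|R$ by freely adding $kr-|R|$ new elements. The bases of the extension are the $r$-element sets that meet $R$ in an independent set. Hence its ground set is a disjoint union of $k$ bases. Let $w$ agree with $v$ on $R$ and vanish on the new elements. By Theorem~\ref{balance}, there is a $w$-balanced partition $(B_1,B_2,\dots,B_k)$. Let $C_i=B_i\cap R$. Then $w(B_i)=v(C_i)$, and all the values of $w$ on $B_i$ lie between $v^-(C_i)$ and $v^+(C_i)$. Thus $\lo(C_i)\le L(B_i)\le U(B_j)\le\hi(C_j)$ for all $i$ and $j$.
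\end{proof}

We now allow the agents to have different valuations. The next lemma is the lone-divider method in the form that we need. It respects the matroid because the elements left after each round can still be covered by one independent set for each remaining agent.

\begin{lemma}
\label{divider}
Suppose that $M$ has an allocation. For each agent $i$, let $\A_i$ be a collection of subsets of $E$ with the following property.
\begin{itemize}
\item[$(*)$] If $(D_1,\dots,D_{n-k},C_1,\dots,C_k)$ is an allocation with $k\ge1$ such that no $D_j$ is in $\A_i$ and $(C_1,\dots,C_k)$ is $v_i$-even, then every $C_j$ is in $\A_i$.
\end{itemize}
Then there is an allocation $(A_1,A_2,\dots,A_n)$ with $A_i\in\A_i$ for all $i$. If membership of each $\A_i$ can be tested in polynomial time, then such an allocation can be found in polynomial time.
\end{lemma}

\begin{proof}
We serve the agents in rounds, maintaining the following conditions, where $k$ is the number of unserved agents.
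\begin{itemize}
\item[(i)] The shares handed out are disjoint and independent, and $A_i\in\A_i$ for each served agent $i$.
\item[(ii)] If agent $i$ is unserved, then no share handed out is in $\A_i$.
\item[(iii)] The set $R$ of remaining elements is a disjoint union of $k$ independent sets.
\end{itemize}
These conditions hold initially, when $k=n$. Suppose that $k\ge1$, and choose an unserved agent $d$. By (iii) and Corollary~\ref{even}, $R$ is the union of a $v_d$-even sequence $(C_1,\dots,C_k)$ of disjoint independent sets. Let $V$ be the set of unserved agents, let $W$ be a copy of $\{1,2,\dots,k\}$, and join $i$ in $V$ to $j$ in $W$ when $C_j\in\A_i$. By (ii) and $(*)$, agent $d$ is adjacent to all of $W$. Take the set $W'$ and the matching given by Lemma~\ref{hall}. For each $j$ in $W'$, give $C_j$ to the agent matched with $j$.

Clearly (i) is preserved. Every agent in $N(W')$ has now been served, so (ii) is preserved. The sets $C_j$ with $j\notin W'$ show that (iii) is preserved. As $W'$ is non-empty, we reach $k=0$ within $n$ rounds. Then $R$ is empty, and the lemma follows from (i).
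\end{proof}

The idea of combining a divider with epistemic certificates, which is used in the next proof, comes from the work of Akrami and Rathi~\cite{AR} on unconstrained allocations.

\begin{theorem}
\label{epistemic}
If a matroid has an allocation to $n$ agents, then, for all valuations $v_1,v_2,\dots,v_n$, it has an epistemically fair allocation.
\end{theorem}

\begin{proof}
Let $\A_i$ consist of the sets $X$ for which there is an allocation having $X$ as a share such that $\lo_i(Y)\le\hi_i(X)$ for all of its shares $Y$. Since the shares of an allocation can be permuted, an allocation with $A_i\in\A_i$ for all $i$ is epistemically fair. By Lemma~\ref{divider}, it suffices to verify $(*)$.

Let $(D_1,\dots,D_{n-k},C_1,\dots,C_k)$ be as in $(*)$, and let $Z$ be one of its shares for which $\lo_i(Z)$ is largest. Every share $Y$ satisfies $\lo_i(Y)\le\lo_i(Z)\le\hi_i(Z)$, so $Z\in\A_i$. Hence $Z$ is one of $C_1,\dots,C_k$. As this sequence is $v_i$-even, $\lo_i(Y)\le\lo_i(Z)\le\hi_i(C_j)$ for every share $Y$ and every $j$. Thus every $C_j$ is in $\A_i$.
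\end{proof}

We do not know how to test membership of the collections in the last proof efficiently. For proportionality, this difficulty disappears.

\begin{theorem}
\label{proportional}
If a matroid on $E$ has an allocation to $n$ agents, then, for all valuations $v_1,v_2,\dots,v_n$, it has an allocation such that, for all $i$,
\begin{equation}
\label{prop}
v_i(A_i)+\frac{n-1}{n}\Big(v_i^+(E-A_i)-v_i^-(A_i)\Big)\ge\frac{v_i(E)}{n}.
\end{equation}
Such an allocation can be found in polynomial time.
\end{theorem}

\begin{proof}
For $X\subseteq E$, let $\delta_i(X)=v_i^+(E-X)-v_i^-(X)$, which is non-negative. Let $\A_i$ consist of the sets $X$ with $v_i(X)+\frac{n-1}{n}\delta_i(X)\ge v_i(E)/n$. Membership of $\A_i$ is easily tested, so again we need only verify $(*)$.

Let $(D_1,\dots,D_{n-k},C_1,\dots,C_k)$ be as in $(*)$, and let $R=C_1\cup\dots\cup C_k$. Each $D_j$ has $v_i(D_j)<v_i(E)/n$, so $v_i(R)/k\ge v_i(E)/n$. Fix $j$. For $l\ne j$, we have $C_l\subseteq E-C_j$, so evenness gives
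$$v_i(C_l)\le v_i(C_j)+v_i^+(C_l)-v_i^-(C_j)\le v_i(C_j)+\delta_i(C_j).$$
Therefore
$$\frac{v_i(E)}{n}\le\frac{v_i(R)}{k}\le v_i(C_j)+\frac{k-1}{k}\,\delta_i(C_j)\le v_i(C_j)+\frac{n-1}{n}\,\delta_i(C_j),$$
and so $C_j\in\A_i$.
\end{proof}

\section{Consequences and limitations}
\label{cons}

For non-negative valuations, each $v_i^-$ vanishes, while, for non-positive valuations, each $v_i^+$ vanishes. Thus Theorems~\ref{epistemic} and~\ref{proportional} specialize as follows.

\begin{corollary}
Suppose that $M$ has an allocation and all the valuations are non-negative. Then $M$ has an epistemic EF1 allocation, and an allocation that is proportional up to one good can be found in polynomial time.
\end{corollary}

\begin{corollary}
Suppose that $M$ has an allocation and all the valuations are non-positive. Then $M$ has an epistemic EF1 allocation. In polynomial time, one can find an allocation in which each agent $i$ attains value at least $v_i(E)/n$ after discarding at most one chore.
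\end{corollary}

The two guarantees can be met at once. Indeed, if agent $i$ is content with an allocation, then averaging the values of its shares gives (\ref{prop}). Hence every epistemically fair allocation satisfies (\ref{prop}). When nearly all the agents agree, Corollary~\ref{even} gives more, whatever the signs of the valuations.

\begin{corollary}
Suppose that $M$ has an allocation and that $n-1$ of the agents have the same valuation $v$. Then, in polynomial time, one can find an allocation with which every agent is content. In particular, this applies whenever $n=2$.
\end{corollary}

\begin{proof}
Take a $v$-even allocation. Let the exceptional agent choose a share of greatest value to that agent, and distribute the other shares arbitrarily.
\end{proof}

To see that the error terms are best possible, take $M=U_{1,n}$ with $n\ge2$. Let every agent give the value $-b$ to one element and the value $a$ to each of the others, where $a,b\ge0$. Each share is a single element. For the agent who gets the first element, the left side of (\ref{prop}) is
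$$-b+\frac{n-1}{n}(a+b)=\frac{(n-1)a-b}{n},$$
which equals the right side. Thus the coefficient $\frac{n-1}{n}$ cannot be reduced for goods, for chores, or for mixtures. Moreover, when $a$ and $b$ are positive, this agent's envy survives the removal of any one element. Hence Theorem~\ref{epistemic} needs to allow for both a good and a chore.

Finally, Corollary~\ref{even} cannot be extended to two valuations at once, as the familiar example $M(K_4)$ shows. Every partition of $K_4$ into two spanning trees consists of two paths, and each path contains a perfect matching. Thus only one of the three perfect matchings is split between the trees. It follows that, if $v$ and $v'$ are the indicator functions of two distinct perfect matchings, then no allocation to two agents is both $v$-even and $v'$-even. Our argument balances one valuation at a time, and it leaves open the existence of EF1 allocations for three or more agents with different valuations.

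\begin{thebibliography}{99}

\bibitem{AS} E. Aigner-Horev and E. Segal-Halevi, Envy-free matchings in bipartite graphs and their applications to fair division, {\em Inform. Sci.} {\bf 587} (2022), 164--187.

\bibitem{ALRV} H. Akrami, S. Liu, R. Raj, and L. A. V\'egh, Matroids are equitable, arXiv:2507.12100.

\bibitem{AR} H. Akrami and N. Rathi, Epistemic EFX allocations exist for monotone valuations, in {\em Proc. AAAI}, 2025.

\bibitem{ABCGL} H. Aziz, S. Bouveret, I. Caragiannis, I. Giagkousi, and J. Lang, Knowledge, fairness, and social constraints, in {\em Proc. AAAI}, 2018.

\bibitem{BLRT} K. B\'erczi, S. Liu, V. Reis, and J. Tarnawski, Weighted equitability and matroid-constrained discrepancy, preprint, 2026 (cited from memory).

\bibitem{BB18} A. Biswas and S. Barman, Fair division under cardinality constraints, in {\em Proc. IJCAI}, 2018.

\bibitem{BB19} A. Biswas and S. Barman, Matroid constrained fair allocation problem, in {\em Proc. AAAI}, 2019.

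\bibitem{Budish} E. Budish, The combinatorial assignment problem: approximate competitive equilibrium from equal incomes, {\em J. Political Economy} {\bf 119} (2011), 1061--1103.

\bibitem{CGRSV} I. Caragiannis, J. Garg, N. Rathi, E. Sharma, and G. Varricchio, New fairness concepts for allocating indivisible items, in {\em Proc. IJCAI}, 2023.

\bibitem{CFS} V. Conitzer, R. Freeman, and N. Shah, Fair public decision making, in {\em Proc. ACM Conference on Economics and Computation}, 2017.

\bibitem{CS} B. Cookson and N. Shah, Constrained fair allocations via partition matroid reductions, arXiv:2608.31121.

\bibitem{DFS} A. Dror, M. Feldman, and E. Segal-Halevi, On fair division under heterogeneous matroid constraints, {\em J. Artificial Intelligence Res.} {\bf 76} (2023), 567--611.

\bibitem{EF} J. Edmonds and D. R. Fulkerson, Transversals and matroid partition, {\em J. Res. Nat. Bur. Standards Sect. B} {\bf 69B} (1965), 147--153.

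\bibitem{Kuhn} H. W. Kuhn, On games of fair division, in {\em Essays in Mathematical Economics in Honor of Oskar Morgenstern}, Princeton University Press, 1967, pp.~29--37.

\bibitem{LMMS} R. J. Lipton, E. Markakis, E. Mossel, and A. Saberi, On approximately fair allocations of indivisible goods, in {\em Proc. ACM Conference on Electronic Commerce}, 2004.

\bibitem{Oxley} J. Oxley, {\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{SHS} H. Shoshan, N. Hazon, and E. Segal-Halevi, Efficient nearly-fair division with capacity constraints, in {\em Proc. AAMAS}, 2023.

\end{thebibliography}

\end{document}
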